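\documentclass[a4paper,12pt]{amsart}
\usepackage{enumerate}

\newcommand{\df}[1]{\mathrm{df}(#1)}
\newcommand{\V}[1]{\mathtt{#1}}
\newcommand{\claim}[2]{\medskip\noindent Claim~#1. \emph{#2}\par\smallskip
\noindent\emph{Proof of Claim~#1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\title{Colouring defect 3 and irreducible snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three perfect matchings of a snark always miss at least three edges;
the snark has colouring defect $3$ if this bound is attained.
Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and \v{S}koviera showed that
such a snark reduces to a nontrivial snark with defect $3$ or to a
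nontrivial snark with one vertex inflated to a triangle. We strengthen
their theorem. In the first outcome we achieve that deleting any three
vertices leaves a colourable graph, and in the second that the snark
being inflated is irreducible. The first outcome can be taken to be
irreducible as well, unless there is an irreducible snark of girth at
least $7$. We also prove that a snark has defect $3$ precisely when it
has a $6$-cycle whose vertices can be deleted to leave a colourable
graph. Finally, we construct infinitely many hypohamiltonian snarks
without $6$-cycles. They give rise to the second outcome, and they
refute the conjectures that all critical, all irreducible, and all
hypohamiltonian snarks have defect $3$.
\end{abstract}
\subjclass[2020]{05C15 (Primary) 05C45, 05C75 (Secondary)}
\maketitle

\section{Introduction}
\noindent
A $3$-edge-colouring of a cubic graph is a partition of its edges into
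three perfect matchings. If no such partition exists, one may ask how
many edges three perfect matchings must miss. This number is the
\emph{colouring defect}, or just the \emph{defect}, of the graph $G$,
and is denoted by $\df{G}$. Its study goes back to Steffen \cite{S2},
who showed that $\df{G}\ge3$ for each \emph{snark}, that is, for each
$2$-connected cubic graph with no $3$-edge-colouring.

Snarks attaining this bound were examined by Karab\'a\v{s},
M\'a\v{c}ajov\'a, Nedela, and \v{S}koviera \cite{KMNS}. Call a snark
\emph{nontrivial} if it is cyclically $4$-edge-connected and its girth
is at least~$5$. According to their main result
\cite[Theorem~5.1]{KMNS}, a snark with defect $3$ can be reduced to a
snark with defect $3$ that is either nontrivial or obtained from a
nontrivial snark of larger defect by inflating one vertex to a
triangle. In \cite{KMNS2} the same authors gave a version for
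decompositions along $2$-cuts and $3$-cuts and applied it to perfect
matching covers and cycle covers.

Nontriviality is only the first stage in the theory of reductions due
to Nedela and \v{S}koviera \cite{NS}. The last stage is formed by
\emph{irreducible} snarks, which become colourable whenever two
vertices are deleted. These are far scarcer. Of more than $64$ million
nontrivial snarks of order at most $36$, only $55172$ have even the
weaker property of being \emph{critical}, where just pairs of adjacent
vertices are considered \cite[Table~1]{KMNS}. Our purpose is to carry
the reduction of snarks with defect $3$ towards this last stage.

In Theorem~\ref{thm:reduction} we show that every snark with defect $3$
can be reduced to a snark with defect $3$ of one of three kinds. It is
irreducible; or it arises by inflating a vertex of an irreducible snark
that has no $6$-cycle; or it is a nontrivial snark that becomes
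colourable whenever three vertices are deleted and whose irreducible
reductions all have girth at least $7$. Irreducible snarks of such
girth are conjectured not to exist \cite{NS}; if this is so, the third
kind disappears. We have not been able to exclude it unconditionally.
Since irreducible snarks are nontrivial, the theorem implies the
dichotomy of \cite{KMNS}. (The statement in \cite{KMNS} also locates
the triangle in the original graph, which we do not attempt.)

The second kind requires an irreducible snark with defect greater than
$3$, and such snarks were expected not to exist. It is conjectured in
\cite[Conjectures~1 and~3]{KMNS} that every critical snark, and in
particular every irreducible snark, has defect~$3$. Earlier, Steffen
\cite[Conjecture~4.1]{S2} conjectured this for the smaller class of
hypohamiltonian snarks. All three statements hold up to order $36$
\cite{GZ,KMNS}. In Theorem~\ref{thm:family} we disprove them by
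constructing hypohamiltonian snarks of orders $58,82,106,\ldots$ that
have no $6$-cycle.

An important tool is Theorem~\ref{thm:hexagon}: if deleting the
vertices of a $6$-cycle from a snark leaves a colourable graph, then
some three perfect matchings miss just three edges, all on that cycle.
This answers Problem~2 of \cite{KMNS}. Our construction also settles
Problem~1 of the same paper. None of the proofs uses a computer.

Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:short} deals with pentagons and hexagons, and
Section~\ref{sec:red} with auxiliary results on reductions. The main
results are proved in Section~\ref{sec:main}, and
Section~\ref{sec:remarks} contains further consequences and open
questions. Items of \cite{KMNS} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prelim}
\noindent
Graphs are finite and may have parallel edges. A \emph{multipole} is a
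cubic graph in which edges may have free ends; an edge with two free
ends is \emph{isolated}. We write $|M|$ for the number of vertices of
$M$, and $M*N$ for a cubic graph formed by joining the free ends of $M$
to those of $N$. For a set $X$ of vertices of $G$, the edges with
exactly one end in $X$ form the cut $\delta(X)$. When convenient, we
treat $G-X$ as a multipole that retains these edges.

A \emph{colouring} always means a proper $3$-edge-colouring. The
colours $1,2,3$ are the nonzero elements of
$\mathbb{Z}_2\times\mathbb{Z}_2$, so colourings are the same as
nowhere-zero flows in this group. By the \emph{Parity Lemma}, the
colours on the free ends of a multipole sum to zero; in other words,
the numbers of free ends of the three colours have equal parity. In a
coloured multipole, the edges with colours $\alpha$ and $\beta$ form
circuits and paths, the \emph{$(\alpha,\beta)$-paths}, which pair up
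the free ends having these colours. \emph{Switching} such a path
exchanges $\alpha$ and $\beta$ on it and gives another colouring.

A set $X$ of vertices of a snark $G$, or a subgraph with vertex set
$X$, is \emph{removable} if $G-X$ is uncolourable. Subsets of removable
sets are removable. By the Parity Lemma, so are single vertices and
circuits of length at most $4$. A snark is \emph{irreducible} if it has
no removable pair of vertices, and \emph{critical} if it has no
removable pair of adjacent vertices. It is \emph{hypohamiltonian} if
all its vertex-deleted subgraphs are hamiltonian; a snark itself is
never hamiltonian. Every hypohamiltonian snark is irreducible
\cite{S1}.

\begin{lemma}\label{lem:nontrivial}
A snark with no removable set of three vertices is nontrivial.
\end{lemma}

\begin{proof}
Triangles and quadrilaterals are removable, and by the Parity Lemma so
is a digon together with a neighbouring vertex. Hence the girth is at
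least $5$. Suppose that a cut of size at most $3$ separates two
circuits. Colourings of its two sides could be combined by the Parity
Lemma, so one side is uncolourable. The other side is then removable,
and it has at least five vertices, a contradiction.
\end{proof}

We use reductions exactly as they are defined in
\cite[Section~4]{KMNS}. Suppose that an edge cut splits a snark as
$G=H*M$ with $H$ uncolourable. Any snark $H*L$ with $|L|\le|M|$ is a
\emph{reduction} of $G$, and it is \emph{proper} if $|L|<|M|$. We say
that $G$ \emph{can be reduced} to $G'$ if a sequence of reductions,
proper or not, leads from $G$ to $G'$. A snark is irreducible if and
only if it has no proper reduction \cite{NS}. (To obtain a bridgeless
reduction from a removable pair, identify the two vertices and apply
Fleischner's splitting lemma \cite[Lemma~III.26]{Fl}.) We write $G^v$
for the snark obtained from $G$ by inflating a vertex $v$ to a
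triangle.

Let $F$ and $H$ be cubic graphs, let $e$ and $f$ be independent edges
of $F$, and let $uv$ be an edge of $H$. A \emph{dot product} $F\cdot H$
arises from $F-\{e,f\}$ and $H-\{u,v\}$ by joining the ends of $e$ to
the two remaining neighbours of $u$, and the ends of $f$ to those of
$v$. If $F$ and $H$ are uncolourable, then so is $F\cdot H$ \cite{Is}.

\section{Short circuits and the defect of a snark}\label{sec:short}
\noindent
For a circuit $D=(v_0v_1\ldots v_{m-1})$ of a snark $G$, let $G_D$ be
the multipole obtained by deleting the vertices and edges of $D$ and
keeping all other edges; a chord becomes an isolated edge. The free end
formerly at $v_i$ is the \emph{spoke}~$i$. Thus $D$ is non-removable
exactly when $G_D$ is colourable.

A $6$-cycle $C$ is a \emph{core hexagon} if $G_C$ has a colouring whose
spokes read $(1,1,2,2,3,3)$ or $(1,2,2,3,3,1)$. It is
\emph{double-core} if both sequences occur, and \emph{single-core}
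otherwise. Such a colouring extends to three perfect matchings that
miss only three alternate edges of $C$. We need the following result
from \cite[Theorem~3.3]{KMNS} and its proof, which builds on \cite{S2}.

\begin{theorem}\label{thm:known}
A snark has defect $3$ if it has a core hexagon, and defect at least
$4$ otherwise. Every core hexagon is an induced circuit.
\end{theorem}

The next lemma is also known; see \cite[Section~6]{NS} and the account
of K\'aszonyi's work in \cite{Br}. We include the short proof.

\begin{lemma}\label{lem:pentagon}
No two vertices of a non-removable $5$-cycle form a removable pair.
\end{lemma}

\begin{proof}
Let $D$ be the $5$-cycle. In a colouring of $G_D$ three spokes share a
colour, say $1$, and the other two, say $i$ and $j$, have colours $2$
and $3$. Call $\{i,j\}$ the \emph{odd pair}. Its members are not
consecutive, since otherwise the colouring would extend to $G$.
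Switching the $(1,2)$-path starting at $i$ produces an odd pair
$\{k,j\}$ with $k\ne i$. Hence both non-consecutive pairs containing
$j$ occur, and the same holds for $i$. Repeating the argument we see
that all five non-consecutive pairs occur. In particular, $D$ has no
chord.

If two non-consecutive vertices of $D$ are deleted, then a single edge
of $D$ remains, and any colouring of $G_D$ extends to it. If two
consecutive vertices are deleted, a path $v_iv_{i+1}v_{i+2}$ remains.
Choose a colouring in which its spokes read $(2,1,3)$, and give its
edges the colours $3$ and $2$.
\end{proof}

For hexagons we count colourings instead of only asking which of them
exist. This is the idea of block-count reducibility from the work on
the Four Colour Theorem; see Dvo\v{r}\'ak and Lidick\'y \cite{DL} and
the references there.

\begin{theorem}\label{thm:hexagon}
Every non-removable $6$-cycle of a snark is a core hexagon.
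Consequently, a snark has defect $3$ if and only if it has a
non-removable $6$-cycle.
\end{theorem}

\begin{proof}
Let $C$ be a $6$-cycle of a snark $G$ that is not a core hexagon. We
prove that $G_C$ is uncolourable. By the Parity Lemma, the colours of
the spokes are, up to a permutation of colours, of one of the following
\emph{types}:
\begin{itemize}
\item the constant type;
\item type $[ij]$, where the spokes $i,j$ have one colour and the other
four share a second colour;
\item type $[ij|kl|mn]$, where each of the three pairs has its own
colour.
\end{itemize}
For a type $\tau$, let $N\tau$ be the number of colourings of $G_C$
with a fixed spoke sequence of that type. This number does not depend
on the sequence chosen.

Colour the edges $v_0v_1,v_1v_2,\ldots,v_5v_0$ by $121212$, $321212$,
$123123$, or $123132$. The colours forced on the spokes have,
respectively, the constant type and the types $[01]$, $[03|14|25]$, and
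$[01|25|34]$. As $G$ is uncolourable, $N$ vanishes on these types and
their rotations. By assumption it also vanishes on $[01|23|45]$ and its
rotation.

\claim{1}{Fix a pair $\{i,j\}$. On each of the four types $[ij]$ and
$[ij|\cdot\cdot|\cdot\cdot]$, the value of $N$ is at most the sum of
its values on the other three.}
Consider the colourings in which $i$ and $j$ are the only spokes of
colour $1$. Each of the four types is represented by two spoke
sequences, which differ in all four remaining positions. Fix one of
these positions. Switching the $(2,3)$-path starting there is an
involution that changes exactly two positions, and therefore changes
the type. The claim follows.

\medskip
For the pair $\{0,1\}$, Claim~1 yields $N[01|24|35]=0$, and similarly
for the rotations. Thus the only three-coloured types on which $N$ may
be positive are the three rotations of $[03|15|24]$. Applying Claim~1
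to $\{0,3\}$, $\{1,5\}$, and $\{2,4\}$ we now obtain
\begin{equation}\label{eq:chain}
N[03]\ \le\ N[03|15|24]\ \le\ \min\{N[15],N[24]\}.
\end{equation}
Let $\lambda$ be the sum of $N[ij]$ over the three opposite pairs, and
$\mu$ the sum over the six pairs at distance $2$. The three rotations
of \eqref{eq:chain} give $2\lambda\le\mu$.

\claim{2}{$\lambda=\mu$.}
Consider the colourings in which no spoke has colour $1$. They number
$2\lambda+2\mu$, and each has three $(2,3)$-paths. Switching these
paths divides the colourings into classes of size $8$. Take a colouring
of type $[ij]$. The spokes $i$ and $j$ do not lie on the same path,
since switching it would give the constant type. Let $k$ and $l$ be the
other ends of the paths starting at $i$ and $j$, respectively. The
class then contains two colourings of each of the types $[ij]$, $[jk]$,
$[kl]$, and $[li]$.

None of these four pairs is consecutive, so $(ijkl)$ is a $4$-cycle in
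the complement of the hexagon. This complement is a prism: the pairs at
distance $2$ form two triangles, and the opposite pairs form a matching
between them. Every $4$-cycle of the prism uses exactly two edges of
the matching. Hence each class contributes equally to $2\lambda$ and to
$2\mu$, which proves the claim.

\medskip
It follows that $\lambda=\mu=0$. By \eqref{eq:chain}, $N$ vanishes on
the remaining types too, so $C$ is removable. The second statement now
follows from Theorem~\ref{thm:known}.
\end{proof}

\begin{corollary}\label{cor:critical}
In a critical snark every $6$-cycle is a core hexagon. Hence a critical
snark has defect $3$ if and only if it contains a $6$-cycle. \qed
\end{corollary}

\begin{lemma}\label{lem:hexpairs}
Let $C$ be a core hexagon of $G$, and fix a colouring of $G_C$ that
witnesses this. If $\{x,y\}\subseteq V(C)$ is removable, then $x$ and
$y$ are consecutive on $C$ and their spokes have different colours.
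\end{lemma}

\begin{proof}
The hexagon contains three paths whose spokes read
$(\alpha,\alpha,\beta,\beta)$. The colouring extends to any one of them
if its edges get the colours $\beta$, $\alpha+\beta$, $\alpha$. Unless
$x$ and $y$ are as stated, each component of $C-\{x,y\}$ lies in one of
these paths. Since $C$ is induced, $G-\{x,y\}$ is then colourable.
\end{proof}

\section{Reduction to irreducible snarks}\label{sec:red}
\noindent
The reductions in this section need not follow small cuts. We delete an
arbitrary removable set and let a colouring decide how the free ends
are rejoined. A non-removable circuit survives this operation, although
its length may change.

\begin{lemma}\label{lem:surgery}
Let $D$ be a non-removable circuit of a snark $G$, let $\sigma$ be a
colouring of $G_D$, and let $X$ be a removable set of vertices.
\begin{enumerate}[{\rm(i)}]
\item If $|X|=2$ and $X$ avoids $D$, then $G$ has a proper reduction
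with a non-removable circuit of the same length as $D$.
\item If $|X|=2$, $D$ is a $5$-cycle, and $X$ has exactly one vertex on
$D$, then $G$ has a reduction with a non-removable $6$-cycle.
\item If $|X|=3$, $D$ is a $6$-cycle, and $X\cap V(D)$ consists of two
consecutive vertices whose spokes have different colours under
$\sigma$, then $G$ has a proper reduction with a non-removable
$5$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the sum of the colours of the spokes at $X\cap V(D)$. Then
$t=0$ in (i), and $t\ne0$ in (ii) and (iii). Put $k=0$, $2$, and $1$ in
the respective cases. Delete $X$. In (ii) and (iii), close the rest of
$D$ to a circuit $D'$ by a path on $k$ new vertices, and give these
vertices dangling edges whose colours sum to $t$. In (i), let $D'=D$.

The free ends still present are those of $\delta(X)\setminus E(D)$,
coloured by $\sigma$, and the $k$ new ones. By Kirchhoff's law the
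colours of the former sum to $t$, so the total is zero. The number of
free ends is congruent to $|X|+k$ modulo $2$, and hence is even. Thus
each colour occurs an even number of times. Join the free ends in
equally coloured pairs, and let $F$ be the resulting cubic graph.

By construction $F_{D'}$ is coloured. By the Parity Lemma, this
colouring extends to a flow on $F$ whose zeros all lie on $D'$. A
bridge carries the value zero and lies on no circuit, so $F$ is
bridgeless. Let $F'$ be the component containing $D'$. All other
components are colourable while $G-X$ is not, so the part $H$ of $G-X$
lying in $F'$ is uncolourable. Therefore $F'=H*L$, where $|L|=k$, is a
snark. It is a reduction of $G$ of order at most $|G|-|X|+k$, and $D'$
is non-removable in it.
\end{proof}

The next lemma says that two vertices saved by a proper reduction can
be kept in reserve and used for a triangle later.

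\begin{lemma}\label{lem:reserve}
If a snark $G$ can be reduced to a snark $K$ with $|K|<|G|$, then $G$
can be reduced to $K^v$ for every vertex $v$ of $K$.
\end{lemma}

\begin{proof}
For a snark $F$ and its edge $e$, let $F^e$ arise by inserting a digon
into $e$. Call the snarks $F^x$ and $F^e$, for all vertices $x$ and
edges $e$, the \emph{enlargements} of $F$. If $e$ is incident with $x$,
then both $F^x$ and $F^e$ have the form $(F-x)*L$ with $|L|=3$. As
$F-x$ is uncolourable, each is a reduction of the other. Since $F$ is
connected, any enlargement of $F$ can be reduced to any other.

Now let $F'=H*L$ be a reduction of $F=H*M$. Take a vertex $x$ of $M$
and an edge $e$ of $F'$ that contains a dangling edge of $H$. Then
$(F')^e$ is a reduction of $F^x$. If $F'$ is a proper reduction, then
$|L|+2\le|M|$, so $(F')^e$ is a reduction of $F$ itself. In a sequence
of reductions from $G$ to $K$, apply the latter observation to the
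first proper step and the former to all later steps. In this way we
reach an enlargement of $K$, and from it $K^v$.
\end{proof}

The following statement is essentially due to \cite[Theorem~5.2]{KMNS}
and \cite{KMNS2}.

\begin{lemma}\label{lem:inflate}
If $v$ lies on a non-removable $5$-cycle $D$ of a snark $K$, then
$\df{K^v}=3$.
\end{lemma}

\begin{proof}
The circuit $D$ and one edge of the triangle form a $6$-cycle $C$. The
graph $K^v-V(C)$ is $K-V(D)$ with one pendant vertex added, so it is
colourable. Apply Theorem~\ref{thm:hexagon}.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:reduction}
Every snark $G$ with $\df{G}=3$ can be reduced to a snark $G'$ with
$\df{G'}=3$ for which one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item $G'$ is irreducible.
\item $G'=K^v$, where $K$ is an irreducible snark with no $6$-cycle, so
that $\df{K}\ge4$, and $v$ lies on a $5$-cycle of $K$.
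\item $G'$ is nontrivial, it has no removable set of more than two
vertices, each removable pair meets every core hexagon, and every
irreducible snark to which $G'$ can be reduced has girth at least $7$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the snarks to which $G$ can be reduced and which have a
non-removable circuit of length $5$ or $6$. One of them is $G$. Choose
such a snark $K$ of minimum order and, if there is a choice, one with a
non-removable $6$-cycle.

\medskip\noindent
Case 1. \emph{$K$ has no non-removable $6$-cycle.} Then $|K|<|G|$, and
$K$ has a non-removable $5$-cycle $D$. Suppose that $X$ is a removable
pair in $K$. By Lemma~\ref{lem:pentagon}, at most one vertex of $X$
lies on $D$. If none does, Lemma~\ref{lem:surgery}(i) contradicts the
minimality of $|K|$. If one does, Lemma~\ref{lem:surgery}(ii) provides
a reduction of $K$ with a non-removable $6$-cycle, again contrary to
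the choice of $K$. Hence $K$ is irreducible. Every circuit of $K$ is
therefore non-removable, so $K$ has no $6$-cycle at all. For
$v\in V(D)$, Lemmas~\ref{lem:reserve} and~\ref{lem:inflate} show that
$G'=K^v$ satisfies (ii).

\medskip\noindent
Case 2. \emph{$K$ has a non-removable $6$-cycle.} Put $G'=K$. By
Theorem~\ref{thm:hexagon}, $\df{K}=3$. We assume that $K$ is not
irreducible and verify (iii).

Let $C$ be any core hexagon of $K$. By Lemma~\ref{lem:surgery}(i) and
the minimality of $|K|$, every removable pair meets $C$. Suppose that
$X$ is a removable set of three vertices. All pairs in $X$ are
removable, so at least two vertices of $X$ lie on $C$. By
Lemma~\ref{lem:hexpairs}, there are exactly two, they are consecutive,
and their spokes have different colours. Lemma~\ref{lem:surgery}(iii)
now gives a smaller snark with a non-removable $5$-cycle, which is
impossible. So no set of three or more vertices is removable, and $K$
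is nontrivial by Lemma~\ref{lem:nontrivial}.

Finally, suppose that $K$ can be reduced to an irreducible snark $K'$.
Observe that if an irreducible snark $H*L$ is a non-proper reduction of
$H*M$, then $V(L)$ is removable, so $|L|=|M|=1$ and the two snarks are
isomorphic. As $K$ is not irreducible, some step from $K$ to $K'$ must
therefore be proper, and $|K'|<|K|$. By minimality, $K'$ has no
non-removable circuit of length $5$ or $6$. Being irreducible, it has
no removable circuit either, and so its girth is at least $7$.
\end{proof}

Every snark can be reduced to an irreducible one, so we obtain the
following.

\begin{corollary}
If no irreducible snark has girth greater than $6$, then one of the
outcomes {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:reduction} can
always be achieved. \qed
\end{corollary}

We now show that the snarks $K$ described in (ii) exist. They will be
iterated dot products of Petersen graphs. The way hamiltonian cycles
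are carried through a dot product comes from Fiorini \cite{Fi}, as
corrected by Goedgebeur and Zamfirescu \cite{GZ}; we use a variant that
allows a cycle to contain both deleted edges. The building blocks are
the double and the triple pentagon of \cite{MRS}; the latter also
appears in \cite[Theorem~5.3]{KMNS}.

Vertices of the building blocks are named by single typewriter symbols,
and paths are written as words. Let $I$ be the $8$-cycle
$(\V{apcqbrds})$ with the chords $\V{pr}$ and $\V{qs}$. Adding an edge
$\V{uv}$ together with $\V{ua},\V{ub},\V{vc},\V{vd}$ gives the Petersen
graph $Pg$. Thus a dot product $F\cdot Pg$ is formed by deleting two
independent edges $h_1,h_2$ of $F$ and joining $\V a,\V b$ to the ends
of $h_1$ and $\V c,\V d$ to the ends of $h_2$.

\begin{lemma}\label{lem:step}
Let $h_1$ and $h_2$ be independent edges of a cubic graph $F$, and let
$f$ be a third edge. Assume that
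\begin{enumerate}[{\rm(a)}]
\item for each vertex $w$, the graph $F-w$ has a hamiltonian cycle
containing at least one of $h_1$ and $h_2$;
\item each of the four ends of $h_1$ and $h_2$ is joined to an end of
the other edge by a hamiltonian path of $F-\{h_1,h_2\}$;
\item $F-\{h_1,h_2\}$ is spanned by two disjoint paths, one joining the
ends of $h_1$ and the other the ends of $h_2$, one of which contains
$f$.
\end{enumerate}
Then every vertex-deleted subgraph of $F\cdot Pg$ has a hamiltonian
cycle containing at least one of $\V{pr}$ and $f$.
\end{lemma}

\begin{proof}
Let $w$ be the deleted vertex. If $w$ belongs to $F$, take the cycle
from (a). If it contains only $h_1$, replace this edge by the path
$\V{asdrpcqb}$. If it contains only $h_2$, use $\V{cqbrpasd}$. If it
contains both, use $\V{asqb}$ and $\V{cprd}$. The new cycle always
contains $\V{pr}$.

Let $w$ belong to $I$. The automorphisms
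$(\V{a\,b})(\V{c\,d})(\V{p\,r})(\V{q\,s})$ and
$(\V{a\,c})(\V{b\,d})(\V{q\,s})$ of $I$ preserve the edge $\V{pr}$ and
the partition $\{\V a,\V b\},\{\V c,\V d\}$, so we may assume that
$w\in\{\V a,\V q,\V p\}$. For $w=\V a$, combine $\V{brpcqsd}$ or
$\V{bqsdrpc}$ with the path from (b) that starts at the neighbour of
$\V b$. For $w=\V q$, combine $\V{brpc}$ and $\V{dsa}$ with the paths
from (c). For $w=\V p$, combine $\V{asqc}$ and $\V{brd}$ with the paths
from (c). The first two cycles contain $\V{pr}$, and the last one
contains $f$.
\end{proof}

We define three uncolourable graphs.
\begin{itemize}
\item $F_0$ is the Petersen graph formed by the $9$-cycle
$(\V{012345678})$, a vertex $\V z$ adjacent to $\V0,\V3,\V6$, and the
edges $\V{15},\V{27},\V{48}$.
\item $F_1=F_0\cdot Pg$ arises from $F_0-\{\V{15},\V{27}\}$ and $I$ by
adding the edges $\V{a1},\V{b5},\V{c7},\V{d2}$.
\item $F_2=F_1\cdot Pg$ arises from $F_1-\{\V{48},\V{pr}\}$ and a
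second copy of $I$, labelled by capital letters, by adding the edges
$\V{A8},\V{B4},\V{Cp},\V{Dr}$.
\end{itemize}
Let $W=F_2-\{\V{PR},\V{56}\}$. This graph has $26$ vertices, and we
call $\V P,\V R,\V5,\V6$ its \emph{terminals}.

We shall repeatedly use a simple observation.
\begin{itemize}
\item[$(*)$] Let two disjoint graphs be joined by a matching whose ends
are at mutual distance at least $3$ in one graph and at least $2$ in
the other. Then each circuit meeting both graphs has length at least
$7$.
\end{itemize}

\begin{lemma}\label{lem:W}
The graphs $W$ and $F_2$ have the following properties.
\begin{enumerate}[{\rm(i)}]
\item $W$ has girth $5$ and no $6$-cycle. Its terminals are at mutual
distance at least $3$, and the distance from $\V P$ to $\V R$ is at
least $4$.
\item Each of $\V P,\V R$ is joined to each of $\V5,\V6$ by a
hamiltonian path of $W$.
\item $W$ is spanned by two disjoint paths, one from $\V P$ to $\V R$
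and one from $\V5$ to $\V6$.
\item Every vertex-deleted subgraph of $F_2$ has a hamiltonian cycle
containing at least one of $\V{PR}$ and $\V{56}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph $F_0-\{\V{15},\V{27},\V{48}\}$ is a subdivision of $K_4$
whose circuits have lengths $5$, $8$, and $9$. Let $Z$ arise from it by
deleting $\V{56}$. The circuits of $I-\V{pr}$ have lengths $5$ and $8$.
Consider a circuit of length at most $6$ in
$Y=F_1-\{\V{48},\V{pr},\V{56}\}$ that meets both $Z$ and $I-\V{pr}$. As
$\V a,\V b,\V c,\V d$ are pairwise non-adjacent, it uses exactly two of
the connecting edges, and its part in $Z$ has length at most $2$. The
neighbourhoods of $\V1,\V2,\V5,\V7$ in $Z$ are $\{\V0,\V2\}$,
$\{\V1,\V3\}$, $\{\V4\}$, $\{\V6,\V8\}$, so this part is the edge
$\V{12}$. There is no path of length $3$ from $\V a$ to $\V d$ in
$I-\V{pr}$, so the circuit is the pentagon $(\V{a12ds})$. Hence $Y$ has
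girth $5$ and no $6$-cycle.

The neighbourhoods of $\V4,\V8,\V p,\V r$ in $Y$ are $\{\V3,\V5\}$,
$\{\V0,\V7\}$, $\{\V a,\V c\}$, $\{\V b,\V d\}$. By $(*)$, $W$ also has
girth $5$ and no $6$-cycle. The neighbourhoods of $\V P,\V R,\V5,\V6$
in $W$ are $\{\V A,\V C\}$, $\{\V B,\V D\}$, $\{\V4,\V b\}$,
$\{\V7,\V z\}$, and no edge joins the first two. This gives the stated
distances.

(ii) The four paths are as follows; the gaps are only for legibility.
\[
\begin{array}{ll}
\V{PCQBRDSA\ 8012\ drbqsapc\ 76z345}, &
\V{PASDRBQC\ pa\ 12345\ brdsqc\ 780z6},\\[2pt]
\V{RBQCPASD\ rbqcpasd\ 210876z345}, &
\V{RBQCPASD\ rdsqb\ 54321\ apc\ 780z6}.
\end{array}
\]

(iii) Take $\V{PASD\ rbqc\ 78012\ dsap\ CQBR}$ and $\V{543z6}$.

(iv) First apply Lemma~\ref{lem:step} to $F_0$ with $h_1=\V{15}$,
$h_2=\V{27}$, and $f=\V{48}$. The cycles $(\V{012345678})$ and
$(\V{015672348})$ cover all edges of $F_0-\V z$. By
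vertex-transitivity, every edge of $F_0-w$ lies on a hamiltonian cycle
of $F_0-w$, and (a) follows. For (b) take $\V{123456z087}$ and
$\V{210876z345}$. For (c) take $\V{10z65}$ and $\V{23487}$.

The conclusion of the lemma is precisely condition (a) for $F_1$ with
$h_1=\V{48}$ and $h_2=\V{pr}$. Apply the lemma again, now with
$f=\V{56}$. For (b) take
\[
\V{456780z321\ asdrbqcp}\quad\text{and}\quad\V{876z012345\ bqcpasdr},
\]
and for (c) take $\V{87\ cqsd\ 234}$ and $\V{pa\ 10z65\ br}$.
\end{proof}

\begin{theorem}\label{thm:family}
For every $k\ge2$ there is a hypohamiltonian snark $H_k$ of order
$24k+10$ that has girth $5$ and no $6$-cycle. In particular, $H_k$ is
irreducible and $\df{H_k}\ge4$.
\end{theorem}

\begin{proof}
Let $H$ be a hypohamiltonian snark with a $2$-factor $\Phi$ consisting
of two circuits, and let $uv$ be an edge joining these circuits. Let
$H^+$ be a dot product $F_2\cdot H$ formed from $W$ and $H-\{u,v\}$ by
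joining $\V P,\V R$ to the remaining neighbours of $u$ and $\V5,\V6$ to
those of $v$. Then $H^+$ is uncolourable and has $|H|+24$ vertices.

A $2$-regular subgraph of $H$ containing $u$ and $v$ traverses them
either in one path $xuvy$ or in two paths $xux'$ and $yvy'$. Replacing
$uv$ by a path from Lemma~\ref{lem:W}(ii) in the first case, and $u$
and $v$ by the paths from Lemma~\ref{lem:W}(iii) in the second, we
obtain a $2$-regular subgraph of $H^+$ that covers $W$. We call it the
\emph{lift}. It has the same number of circuits, and the vertices
outside $W$ are distributed among them as before.

\claim{1}{$H^+$ is a hypohamiltonian snark.}
If $w$ lies outside $W$, then the lift of a hamiltonian cycle of $H-w$
is a hamiltonian cycle of $H^+-w$. If $w$ lies in $W$, take the cycle
of $F_2-w$ given by Lemma~\ref{lem:W}(iv). Suppose that it contains
$\V{PR}$ but not $\V{56}$. Deleting $u$ from a hamiltonian cycle of
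$H-v$ gives a hamiltonian path of $H-\{u,v\}$ between the neighbours of
$u$, and we substitute this path for $\V{PR}$. The case of $\V{56}$
alone is symmetric. If the cycle contains both edges, substitute for
them the two paths of $\Phi-\{u,v\}$. Thus all vertex-deleted subgraphs
of $H^+$ are hamiltonian, which also shows that $H^+$ is $2$-connected.

\claim{2}{$H^+$ has girth $5$, and all its $6$-cycles lie in
$H-\{u,v\}$.}
The snark $H$ is irreducible, so its girth is at least $5$ by
Lemma~\ref{lem:nontrivial}. Hence the four remaining neighbours of $u$
and $v$ are distinct and pairwise non-adjacent. Now use $(*)$ and
Lemma~\ref{lem:W}(i).

\medskip
Let $H_0$ be a new copy of $Pg$, labelled as above. Form $H_1=H_0^+$
using the edge $\V{uv}$ and the $2$-factor $(\V{uasqb}),(\V{vcprd})$.
By Claim~2, the $6$-cycles of $H_1$ lie in the copy of $I$ inherited
from $H_0$, so they all contain its edge $\V{pr}$. The $2$-factor
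$(\V{pasqc}),(\V{ubrdv})$ of $H_0$ lifts to a $2$-factor of $H_1$ whose
two circuits are joined by this edge. We may therefore form $H_2=H_1^+$
using $\V{pr}$, and $H_2$ has no $6$-cycle.

For $k\ge2$, the $2$-factor used to construct $H_k$ lifts to a
$2$-factor of $H_k$ with two circuits. We form $H_{k+1}=H_k^+$ using
any edge that joins them. The two claims and Theorem~\ref{thm:known}
complete the proof.
\end{proof}

Inflating a vertex on a pentagon of $H_k$ gives a snark of the kind
described in Theorem~\ref{thm:reduction}(ii). No sequence of proper
reductions can remove its triangle and keep the defect equal to $3$, as
the next proposition shows.

\begin{proposition}
Let $K$ be an irreducible snark with no $6$-cycle, and let $v$ lie on a
$5$-cycle of $K$. Then $\df{K^v}=3$, and the only proper reduction of
$K^v$ is $K$, which has defect at least $4$.
\end{proposition}

\begin{proof}
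The defects are given by Lemma~\ref{lem:inflate} and
Theorem~\ref{thm:known}. Let $T$ be the triangle of $K^v$. If $x$ and
$y$ lie outside $T$, a colouring of $K-\{x,y\}$ extends to
$K^v-\{x,y\}$. If $x$ lies in $T$ and $y$ does not, a colouring of
$K-\{v,y\}$ extends to $K^v-\{x,y\}$, because each end of the edge
$T-x$ meets at most one other edge. Hence every removable set of at
least two vertices lies in $T$. A proper reduction of $K^v$ thus
consists of $K-v$ and one more vertex, and being $2$-connected, it is
$K$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\noindent
Problem~1 of \cite{KMNS} asks for a nontrivial snark with defect $3$
that has no double-core hexagon. The graph $W$ provides one.

\begin{proposition}
There are infinitely many nontrivial snarks with defect $3$ in which
every core hexagon is single-core.
\end{proposition}

\begin{proof}
Let $K=H_k$ with $k\ge2$. In the copy of $W$ added last, take the
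pentagon $D=(\V{a12ds})$ and the vertices $u=\V2$ and $v=\V3$. The
paths in the proof of Lemma~\ref{lem:W}(iii) show that $uv$ joins the
two circuits of the lifted $2$-factor. Form $K^+$ using $uv$ and a new
copy $W'$ of $W$. Subdivide the two edges that join $D-u$ to $W'$ by
vertices $x$ and $y$, add the edge $xy$, and call the result $G$.

The snark $K^+$ is nontrivial by Claim~1 of the proof of
Theorem~\ref{thm:family} and Lemma~\ref{lem:nontrivial}. Joining the
midpoints of two independent edges preserves cyclic
$4$-edge-connectivity, so $G$ is cyclically $4$-edge-connected.
Moreover, $G$ is a dot product $F_2\cdot K^u$, and hence a snark.

Among the four vertices of $G-W'$ adjacent to $W'$, only $x$ and $y$
are adjacent to each other, and they are attached to $\V P$ and $\V R$.
By Lemma~\ref{lem:W}(i), every circuit meeting both $W'$ and $G-W'$
therefore has length at least $7$. A circuit of $G-W'$ is either a
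circuit of $K$, or a circuit of $K$ through $u$ lengthened by the edge
$xy$. So $G$ has girth $5$, and each $6$-cycle of $G$ avoids $W'$ and
contains $xy$.

Let $C$ be the $6$-cycle arising from $D$. Take a hamiltonian path of
$W'$ from $\V P$ to $\V5$, extend it by the dangling edges at its ends,
and colour it alternately by $1$ and $2$. Give all other edges of the
multipole $W'$ colour $3$. The dangling edges at $\V5$ and $\V6$ get
different colours. After a permutation of colours, this colouring can
be substituted for the vertex $v$ in a colouring of $K_D$. Hence $C$ is
non-removable, and $\df{G}=3$ by Theorem~\ref{thm:hexagon}.

Finally, for any $6$-cycle $Q$ of $G$, the spokes at $x$ and $y$ are
the dangling edges of $W'$ at $\V P$ and $\V R$. If a colouring of
$G_Q$ gave them the same colour, the Parity Lemma would yield a
colouring of $F_2$. One of the two core sequences requires equal
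colours on these spokes, so $Q$ is not double-core.
\end{proof}

\begin{remark}
Conjecture~2 of \cite{KMNS} predicts that all hexagons of a critical
snark are double-core. Corollary~\ref{cor:critical} shows that they are
at least core hexagons. The prediction itself remains open, but it
would not force defect $3$, since the snarks $H_k$ satisfy it
vacuously. The conjecture of Nedela and \v{S}koviera on the girth of
irreducible snarks is also left open, as each $H_k$ has girth $5$.
\end{remark}

We have only bounded the defect of $H_k$ from below, and all these
snarks have cycle-separating $4$-cuts. This leads to the second of our
two questions.

\begin{problem}
Can outcome (iii) be omitted from Theorem~\ref{thm:reduction} without
any assumption on the girth of irreducible snarks?
\end{problem}

\begin{problem}
Is the defect of irreducible snarks bounded? Does every cyclically
$5$-edge-connected irreducible snark contain a $6$-cycle?
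\end{problem}

\end{document}
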